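# The bounded derived category of C\*BG need not have a generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenlees conjectured that, for a finite group $G$ with Sylow $p$-subgroup $S$, every module over the mod $p$ cochains $C^*BG$ with finitely generated cohomology is finitely built from $C^*BS$. We disprove this at every prime. In our examples no countable set of such modules generates them all. We obtain the same conclusion for a compact Lie group with rational coefficients.

## 1. Introduction

Let $G$ be a compact Lie group, $k$ a field, and $C^*BG=C^*(BG;k)$. Following Greenlees and Stevenson [GS], let $D^b(C^*BG)$ be the derived category of those modules whose cohomology is finitely generated over $H^*BG$. Its quotient by the perfect modules is the singularity category.

In [G], Greenlees shows that the Borel spectrum builds all its modules when $G$ is connected, and points out that finite building is more subtle. The equivariant cells give the $C^*BG$-modules $C^*BH$, for $H\le G$. The basic question is whether these finitely build everything in $D^b(C^*BG)$.

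**Conjecture** (Greenlees; Benson–Greenlees [BG1, Conjecture 1.7]). *If $G$ is finite, $k$ has characteristic $p$, and $S$ is a Sylow $p$-subgroup, then $D^b(C^*BG)=\operatorname{thick}(C^*BS)$.*

Benson and Greenlees proved this when the centraliser of every element of order $p$ is $p$-nilpotent. They also showed that it is equivalent to their Conjecture 1.2: every $kG$-module with finitely generated cohomology lies in the thick subcategory of the stable module category generated by the finite-dimensional modules and the modules with zero Tate cohomology.

Benson and Carlson [BC] proved the conjecture for $\mathbb Z/3^r\times\Sigma_3$ at $p=3$ and for $\mathbb Z/2\times A_4$ at $p=2$. Peirce [P, Conjecture 4.11] formulated the analogue for compact Lie groups whose Weyl group has invertible order, with a maximal torus in place of $S$. To my knowledge both conjectures have remained open.

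We show that both are false, and that no other choice of generator repairs them. Call a triangulated category *countably generated* if it is the thick closure of countably many objects.

**Theorem A.** *For every prime $p$ there is a finite solvable group $G$ such that, for every field $k$ of characteristic $p$, the category $D^b(C^*BG)$ is not countably generated. The Sylow $p$-subgroup of $G$ is normal, and for odd $p$ it is abelian.*

It follows that the singularity category is not countably generated either. By the implications proved in [BG1], all of Conjectures 1.1–1.7 there fail at every prime, including the statement about $kG$-modules above.

**Theorem B.** *There is a compact Lie group $K$, whose identity component is a torus and whose component group $T$ is abelian, such that $D^b(C^*BK)$ is not countably generated whenever $2|T|$ is invertible in $k$.*

**Method.** A module over $C^*BH\otimes k[u]$ with cohomology $k[u]$ can be specified by a Maurer–Cartan element in a completed Koszul dual algebra. If that algebra contains an exterior algebra on infinitely many generators, there are very many such elements. A dimension count shows that there are too many for the modules to be built in boundedly many steps from a given one. A diagonal argument then produces a single module that cannot be finitely built at all (§3). In §§4–5 we realise the required algebras by groups.

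The way we force infinitely many relations by finitely many adapts Baumslag's construction of finitely presented metabelian groups [B]. Placing such algebras in the Koszul duals of small rings goes back to Anick [A] and Löfwall–Roos [LR].

**Conventions.** Gradings are cohomological and brackets are graded commutators. A DG algebra $B$ is *connected* if $B^0=k$ and $B^{<0}=0$. A bar denotes an augmentation ideal. We use standard facts about bar and cobar constructions, homological perturbation and $A_\infty$-algebras; see [LV].

If $\operatorname{char}k\ne2$, let $|u|=2$ and $Z=S^1$. If $\operatorname{char}k=2$, let $|u|=1$ and $Z=\mathbb Z/2$; in this case all parity conditions below are to be ignored. In both cases $C^*BZ\simeq k[u]$.

If $k'/k$ is finite separable, every $C^*(BG;k')$-module $N$ is a retract of $k'\otimes_kN$. So countable generation over $k$ implies countable generation over $k'$. We may therefore assume that $k$ contains the finitely many roots of unity that we need.

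## 2. Two reductions

For a DG algebra $A$, call a DG $A[u]$-module *$u$-finite* if its cohomology is finitely generated over $k[u]$.

**Definition.** Let $B$ be a finite-dimensional connected DG algebra. A map $A\to B$ is *wild* if, for every countable set $\mathcal M$ of $u$-finite $A[u]$-modules, there is a $B[u]$-module $N$ with $H^*N\cong k[u]$ that does not lie in $\operatorname{thick}(\mathcal M)\subset D(A[u])$.

This depends only on the restriction functor, so it makes sense for morphisms in the homotopy category of DG algebras. If a composite $A'\to A\to B$ is wild, then so is $A\to B$: restrict $\mathcal M$ to $A'[u]$.

**Lemma 2.1.** *Let $H$ be a compact Lie group admitting a wild map $C^*BH\to B$. Then $D^b(C^*B(H\times Z))$ is not countably generated. If $\operatorname{char}k=p>0$, neither is $D^b(C^*B(H\times\mathbb Z/p))$.*

*Proof.* Let $R=C^*B(H\times Z)\simeq (C^*BH)[u]$, a commutative ring spectrum. Let $\zeta_1,\dots,\zeta_n$ be positive-degree algebra generators of $H^*BH$, and let $\mathcal K$ be the tensor product over $R$ of their cones. For $M\in D^b(R)$, the cohomology of $\mathcal K\otimes_RM$ is finitely generated and killed by powers of the $\zeta_i$. So $\mathcal K\otimes_RM$ is $u$-finite.

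Given a countable set $\mathcal M\subset D^b(R)$, wildness gives a $B[u]$-module $N\in D^b(R)$ outside $\operatorname{thick}(\mathcal K\otimes_R\mathcal M)$. The filtration $\bar B^{\,j}N$ is finite, and its quotients are restricted along $R\to C^*BZ$. (The augmentation of $C^*BH$ is unique up to homotopy.) Each $\zeta_i$ is zero on these quotients in $D(R)$, and hence is nilpotent on $N$.

Thus $N$ is a retract of $N\otimes_R\bigotimes_i\operatorname{cone}(\zeta_i^e)$ for large $e$, and so $N\in\operatorname{thick}(\mathcal K\otimes_RN)$. If $N$ were in $\operatorname{thick}(\mathcal M)$, it would be in $\operatorname{thick}(\mathcal K\otimes_R\mathcal M)$, a contradiction.

For $p=2$ the second assertion is the first. For odd $p$, put $R'=C^*B(H\times\mathbb Z/p)$. The circle bundle $B\mathbb Z/p\to BS^1$ has Euler class $pu=0$, so $R'\simeq R\oplus\Sigma^{-1}R$ as an $R$-module. Every object of $D^b(R)$ is therefore a retract of one restricted from $D^b(R')$. Generators of $D^b(R')$ would restrict to generators of $D^b(R)$. ∎

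The second reduction replaces truncated polynomial rings by polynomial rings. Let $T_0$ be a finite abelian group acting on a connected DG algebra $Q$, and acting by characters $\chi_i$ on variables $v_1,\dots,v_n$ of degree $2|u|$. Let $h_1,\dots,h_n\ge2$ be integers, and assume that
$$T=T_0\times\mu_{h_1}\times\dots\times\mu_{h_n}$$
has order invertible in $k$.

Let $\mathcal S$ be a polynomial ring on finitely many $T$-eigenvectors of degree $|u|$. Assume that these include variables $X_i,Y_i$ on which $(g,\zeta_1,\dots,\zeta_n)$ acts by $\zeta_i$ and $\chi_i(g)\zeta_i^{-1}$, respectively. With $T$ acting on $Q$ through $T_0$, put
$$A=(Q\otimes\mathcal S)^T,\qquad B_0=\big(Q\otimes k[v_1,\dots,v_n]/(v_i^{h_i})\big)^{T_0}.$$

**Lemma 2.2.** *There is a map $A\to B_0$ whose composite with any wild map $B_0\to B$ is wild.*

*Proof.* The $\mu_{h_i}$-invariants of $k[X_i,Y_i]$ are $k[v_i,t_i,t_i']/(v_i^{h_i}-t_it_i')$, where $v_i=X_iY_i$, $t_i=X_i^{h_i}$ and $t_i'=Y_i^{h_i}$. Each $t_i$ is $T$-invariant. Killing the other variables of $\mathcal S$, then the $t_i'$, and then the $t_i$, gives maps
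$$A\to B_0[t_1,\dots,t_n]\to B_0.$$
The induced map $A/(t)\to B_0$ has a section, given by $v_i\mapsto X_iY_i$.

Define $\Psi:D(A[u])\to D(B_0[u])$ as $A/(t)\otimes^{\mathbf L}_A-$ followed by restriction along this section. As a summand of $Q\otimes\mathcal S$, the algebra $A$ is K-flat over $k[t]$. Hence $\Psi$ is $k\otimes^{\mathbf L}_{k[t]}-$ on underlying $k[u]$-modules, and it preserves $u$-finiteness.

Let $N$ be a $B_0[u]$-module. Tensoring $N$ over $k$ with the Koszul resolution of $k$ over $k[t]$ gives a resolution of $N$ as a $B_0[t][u]$-module, and this resolution is K-flat over $k[t]$. It follows that $\Psi(N)$ is a finite sum of shifts of $N$, one of which is $N$ itself. Thus $N\in\operatorname{thick}(\mathcal M)$ implies $N\in\operatorname{thick}(\Psi\mathcal M)$. Now apply wildness of $B_0\to B$ to $\Psi\mathcal M$. ∎

**Models for cochains.** For a finite-dimensional augmented algebra $R$, write $C^*(R)$ for the dual of its normalised bar construction. The dual shuffle map $C^*(R\otimes R')\to C^*(R)\otimes C^*(R')$ is a natural quasi-isomorphism of DG algebras. If a finite group $T$ of invertible order acts on a finite group $P$, then $C^*B(P\rtimes T)\simeq C^*(kP)^T$.

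Suppose also that $T$ is abelian and acts on $V=(\mathbb Z/q)^g$, where $q$ is a power of $\operatorname{char}k$. Lifting an eigenbasis of the radical of $kV$ modulo its square gives
$$kV=\bigotimes_{j=1}^g k[\gamma_j]/(\gamma_j^q),\qquad\text{each }\gamma_j\text{ a }T\text{-eigenvector}.\tag{1}$$

## 3. A criterion for wildness

Let $\Lambda$ be the exterior algebra on elements $w_0,w_1,\dots$ of negative odd degree, with $-|w_j|=O(j)$. Let $\Lambda_n$ be the subalgebra generated by $w_0,\dots,w_{n-1}$.

A *test algebra* is a nonpositively graded algebra $U_0$, finite-dimensional in each degree and equal to $k$ in degree zero, with graded subalgebras $\Lambda\subset L\subset U_0$ such that:

* each inclusion $\Lambda_n\subset L$ has a graded algebra retraction;
* $U_0$ is a free right $L$-module on a homogeneous basis that contains $1$ and has at most polynomially many (in $e$) elements of degree $\ge-e$.

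Given a test algebra and a symbol $c$ of negative odd degree, put
$$U=U_0\oplus(U_0\otimes c\otimes U_0).$$
This is $U_0$ with $c$ freely adjoined, modulo the square of the ideal $(c)$. It has zero differential.

Let $B$ be a finite-dimensional connected DG algebra, and $(b_i)$ a homogeneous basis of $\bar B$. Its cobar construction $E=\Omega(B^\vee)$ is the free algebra on elements $\xi_i$ of degree $1-|b_i|$. The differential is determined by
$$d\kappa+\kappa^2=0,\qquad\kappa=\sum b_i\otimes\xi_i\in B\otimes E.$$
A degree-one element $\tau\in\bar B\otimes\bar U$ with $d\tau+\tau^2=0$ is the image of $\kappa$ under a unique augmented DG map $E\to U$.

**Theorem 3.1.** *Let $B_0\to B$ be a map of connected DG algebras with $B$ finite-dimensional. Let $\tau\in\bar B_0\otimes\bar U$ have degree one and satisfy $d\tau+\tau^2=0$, and let $\pi:E\to U$ correspond to its image in $B\otimes U$. Suppose that, along $H^*\pi$, the element $c$ lifts to $H^*E$ and the inclusion $\Lambda\subset U$ lifts to a graded algebra map $\Lambda\to H^*E$. Then $B_0\to B$ is wild.*

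The proof occupies the rest of this section.

### Small representations and a dimension count

**Lemma 3.2.** *There are finite-dimensional graded left $U_0$-modules $W_n$, each with an element $\mathbf 1$, such that $\Lambda_n\to W_n$, $x\mapsto x\mathbf 1$, is injective, and the image $R_n$ of $U_0$ in $\operatorname{End}_k(W_n)$ has dimension at most $n^{O(1)}2^n$.*

*Proof.* Let $W_n$ be the quotient of $U_0\otimes_L\Lambda_n$ by the elements of degree less than $|w_0\cdots w_{n-1}|=-O(n^2)$, and let $\mathbf 1=1\otimes1$. Injectivity holds because $1$ belongs to the basis of $U_0$ over $L$. As a right $\Lambda_n$-module, $W_n$ has $g=n^{O(1)}$ generators. Since $U_0$ acts by right $\Lambda_n$-linear maps, $\dim R_n\le g\dim W_n\le g^22^n$. ∎

For the next lemma, fix finite-dimensional spaces $V\subset W$ with $\dim V=2m$, a subspace $R\subset\operatorname{End}W$, integers $r,\ell\ge1$, and $\Xi\in\operatorname{End}(W^r)$. Put $s=\ell r$.

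Call $\vartheta\in\operatorname{End}V$ *bad* if it is the restriction of some $\theta\in\operatorname{End}W$ for which the equations
$$\Delta_0b_0=0,\qquad a_0b_0=1,\qquad\Delta_0\Delta_1+\Delta_1\Delta_0=0,\qquad\theta a_0=a_0\Delta_1+a_1\Delta_0\tag{2}$$
have a solution of the following kind:

* $\Delta_0:W^s\to W^s$ and $a_0:W^s\to W$ are matrices with entries in $R$;
* $\Delta_1:W^s\to W^s$ is block upper triangular, with all $\ell$ diagonal blocks equal to $\Xi$;
* $a_1:W^s\to W$ and $b_0:W\to W^s$ are arbitrary linear maps.

**Lemma 3.3.** *If $2s^2\dim R+m<2m^2/\ell$, then some $\vartheta$ with $\vartheta^2=0$ is not bad.*

*Proof.* Fix a pair $(\Delta_0,a_0)$ occurring in a solution. Let $W^{jr}\subset W^s$ be the first $j$ blocks, and put
$$F_j=a_0(\ker\Delta_0\cap W^{jr}).$$
Then $F_0=0$, and $F_\ell=W$ by the first two equations.

Let $(\theta,\Delta_1)$ and $(\theta',\Delta_1')$ belong to two solutions with this pair. For $x\in\ker\Delta_0\cap W^{jr}$ we have
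$$(\theta-\theta')a_0x=a_0(\Delta_1-\Delta_1')x,\qquad(\Delta_1-\Delta_1')x\in\ker\Delta_0\cap W^{(j-1)r}.$$
So $\vartheta-\vartheta'$ strictly lowers the filtration $F_j\cap V$. If its successive quotients have dimensions $d_1,\dots,d_\ell$, the maps that strictly lower it form a space of dimension
$$\sum_{i<j}d_id_j\le2m^2-2m^2/\ell.$$
Thus, for each pair $(\Delta_0,a_0)$, the bad maps lie in an affine space of at most this dimension. The pairs range over a vector space of dimension at most $2s^2\dim R$.

On the other hand, there is an injective family of square-zero maps
$$M_m\times GL_m\to\operatorname{End}V,\qquad(X,Y)\mapsto\begin{pmatrix}1\\X\end{pmatrix}Y\begin{pmatrix}-X&1\end{pmatrix}.$$
If $|k|=q$ is finite, this family has at least $q^{2m^2-m}$ members, which exceeds the number of bad maps.

If $k$ is infinite, apply the estimate over $\bar k$. By Chevalley's theorem and the fibre dimension bound, the bad maps form a constructible set of dimension less than $2m^2$. Its closure cannot contain the whole family, and the $k$-points of $M_m\times GL_m$ are dense. ∎

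### Constructing and detecting modules

Let $\Gamma=U/U^{\le-e}$ for some $e\geq 1$, a finite-dimensional local algebra. For a $B_0[u]$-module $M$, define
$$F_\Gamma(M)=\big((M/(u-1)M)\otimes\Gamma,\ d+\tau\big),$$
where $\tau$ acts by left multiplication. This is a right DG $\Gamma$-module, graded modulo $|u|$, and free as a graded module. The construction commutes with shifts and cones.

Since the radical of $\Gamma$ is nilpotent, the perturbation lemma applies to any DG $\Gamma$-module $X$ that is free as a graded module. It shows that $X$ is homotopy equivalent to $H^*(X\otimes_\Gamma k)\otimes\Gamma$ with some differential. Also, $M\mapsto M/(u-1)M$ is exact on graded modules. We obtain three facts.

1. A map of such DG $\Gamma$-modules that is a quasi-isomorphism modulo the radical is a homotopy equivalence.
2. $F_\Gamma$ induces an exact functor from $D(B_0[u])$ to the *homotopy* category of DG $\Gamma$-modules.
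3. If $M$ is $u$-finite, then $F_\Gamma(M)\simeq(\Gamma^r,\Delta_M)$ for a square-zero matrix $\Delta_M$. Here $r=\dim H^*M/(u-1)H^*M$ does not depend on $\Gamma$.

**Lemma 3.4.** *Let $\alpha_j,\beta_j\in\Lambda$, for $j\ge1$, be even elements, not necessarily homogeneous, with $\alpha_j\beta_l=0$ for all $j,l$. Suppose that the degrees of their nonzero components tend uniformly to $-\infty$ as $j\to\infty$. Then there is a $B[u]$-module $N$ with $H^*N\cong k[u]$ such that, for every $\Gamma$,*
$$F_\Gamma(N)\simeq(\Gamma,\bar\delta),\qquad\bar\delta=\sum_j\beta_j\,c\,\alpha_j,$$
*where $\bar\delta$ acts by left multiplication.*

*Proof.* Let $\hat E=E[[u]]$ be the graded $u$-adic completion. Multiply each component of $\alpha_j$ and $\beta_j$ by the power of $u$ that puts it in degree zero. This operation is a ring map on the even part of $\Lambda$. Map the results to $H^*E[u]$, and choose representing cycles $\tilde\alpha_j,\tilde\beta_j\in E[u]^0$, divisible by $u^{e_j}$ with $e_j\to\infty$. Then
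$$\tilde\alpha_j\tilde\beta_l=d\eta_{jl}$$
for elements $\eta_{jl}\in E[u]^{-1}$ divisible by $u^{e_j+e_l}$. Let $\tilde c$ be a cycle lifting $c$, multiplied by the positive power of $u$ that puts it in degree one.

Regard $\tilde\beta$ as a row, $\tilde\alpha$ as a column and $\eta$ as a matrix. Set
$$\Phi=\sum_{n\ge0}(\eta\tilde c)^n,\qquad\delta=\tilde\beta\,\tilde c\,\Phi\,\tilde\alpha\in\hat E^1.$$
All sums converge $u$-adically. Since $d(\eta\tilde c)=\tilde\alpha\tilde\beta\tilde c$, we have $d\Phi=\Phi\tilde\alpha\tilde\beta\tilde c\,\Phi$, and hence $d\delta=-\delta^2$.

Let $\hat E_\delta$ be $\hat E$ with differential $d+\delta$. Define
$$N=\operatorname{Hom}_E\big((B\otimes E,\,d+\kappa),\ \hat E_\delta\big),$$
using right $E$-linear maps. Right multiplication on $B$ makes $N$ a left DG $B[u]$-module. As a graded space it is $\operatorname{Hom}_k(B,\hat E)$.

Let $I$ be the kernel of the augmentation $\hat E\to k[u]$; it contains $\delta$. Evaluating at $1$ and augmenting gives a surjective chain map $N\to k[u]$. Its kernel has a subcomplex $I$, consisting of the maps that vanish on $\bar B$, with quotient $\operatorname{Hom}_k(\bar B,\hat E)$. The connecting component of the differential is
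$$\operatorname{Hom}_k(\bar B,\hat E)\to I,\qquad f\mapsto\pm\sum_if(b_i)\xi_i.$$
This is bijective because $E$ is free on the $\xi_i$. So the kernel is acyclic, and $H^*N\cong k[u]$.

Finally, $\pi$ and $u\mapsto1$ define a ring map $\hat E\to\Gamma$. It sends $\delta$ to $\bar\delta$, because $(c)^2=0$ in $U$. The evaluation map $(N\otimes E,d+\kappa)\to\hat E_\delta$ therefore induces a chain map $F_\Gamma(N)\to(\Gamma,\bar\delta)$. Modulo the radical this is the quasi-isomorphism $N/(u-1)N\to k$, so it is a homotopy equivalence. ∎

### Proof of Theorem 3.1

Enumerate a countable set $\mathcal M$ of $u$-finite $B_0[u]$-modules. Let $M_i'$ be the sum of $k[u]$ and the first $i$ members, and put $M_i=M_i'\oplus\Sigma M_i'$. Every object of $\operatorname{thick}(\mathcal M)$ is, for some $i$, a retract of an iterated extension of $i$ shifts of $M_i$. Let $r_i$ be the rank attached to $M_i$ in fact 3.

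**Choices at stage $i$.** Start with $n_0=0$. Given $n_{i-1}$, choose an integer $t\geq1$ with $t\equiv i\pmod2$, and put
$$n_i=n_{i-1}+2+2t,\qquad2m=\binom{2t}{t}.$$
We have $\dim R_{n_i}\le t^{O(1)}4^t$, whereas $4m^2\ge16^t/(2t+1)^2$. So we can take $t$ large enough that
$$2(ir_i)^2\dim R_{n_i}+m<2m^2/i.\tag{3}$$

Among the $w_j$ with $n_{i-1}\le j<n_i$, call the first two $\lambda_i,\mu_i$. Let $\Omega_i$ be the span of the products of $t$ of the remaining $2t$. Define even subspaces of $\Lambda_{n_i}$, both of dimension $2m$, by
$$V_i=\lambda_1\cdots\lambda_{i-1}\mu_i\,\Omega_i,\qquad V_i'=\mu_1\cdots\mu_{i-1}\lambda_i\,\Omega_i.$$
For $j\ne i$ we have $V_j'V_i=0$, since every product repeats $\lambda_j$ or $\mu_i$. Multiplication is a perfect pairing $V_i'\times V_i\to k\omega_i$, where $\omega_i$ is a nonzero monomial. Write $\alpha x=\langle\alpha,x\rangle\omega_i$.

Put $W=W_{n_i}$ and identify $V_i$ with $V_i\mathbf 1\subset W$. Choose $\psi\in\operatorname{End}_kW$ with $\psi(\omega_i\mathbf 1)=\mathbf 1$. Make $W[\epsilon]=W\otimes k[\epsilon]/(\epsilon^2)$ an ungraded left $U$-module by letting $c$ act as $\epsilon\psi$. This action factors through some $\Gamma=\Gamma_i$. Every $\gamma\in\Gamma$ acts as $\gamma_0+\epsilon\gamma_1$, with $\gamma_0\in R_{n_i}$.

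Fix a model $(\Gamma^{r_i},\Delta_{M_i})$ of $F_\Gamma(M_i)$. Let $\Xi$ be the coefficient of $\epsilon$ in the action of $\Delta_{M_i}$ on $W[\epsilon]^{r_i}$. By (3) and Lemma 3.3, with $R=R_{n_i}$, $r=r_i$ and $\ell=i$, we can choose a square-zero $\vartheta_i\in\operatorname{End}V_i$ that is not bad. Write
$$\vartheta_i(x)=\sum_j\beta_j\langle\alpha_j,x\rangle,$$
where the $\beta_j$ form a basis of its image and $\alpha_j\in V_i'$. Since $\vartheta_i^2=0$, all products $\alpha_j\beta_l$ vanish.

**The module.** Collect the pairs $(\alpha_j,\beta_j)$ from all stages. Products $\alpha_j\beta_l$ from different stages also vanish, and the elements from stage $i$ have all components in degrees $\le-i$. Let $N$ be the module given by Lemma 3.4.

Suppose that $N\in\operatorname{thick}(\mathcal M)$. Choose $i$ such that $N$ is a retract of an iterated extension $X$ of $i$ shifts of $M_i$, and use the data of stage $i$.

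All shifts of $F_\Gamma(M_i)$ are isomorphic, by the definition of $M_i$. Hence $F_\Gamma(X)\simeq(\Gamma^{ir_i},\Delta)$, where $\Delta$ is block upper triangular with all diagonal blocks $\Delta_{M_i}$. The retraction gives a row $a$, a column $b$ and an element $\gamma\in\Gamma$ with
$$\Delta b=b\bar\delta,\qquad ab=1+\bar\delta\gamma+\gamma\bar\delta,\qquad\Delta^2=0,\qquad\bar\delta a=a\Delta.$$

On $W[\epsilon]$, the element $\bar\delta$ acts as $\epsilon\theta$, where $\theta(x)=\sum_j\beta_j\psi(\alpha_jx)$. For $x\in V_i$ only stage $i$ contributes, so $\theta$ restricts to $\vartheta_i$. The constant terms of the first two equations and the $\epsilon$-terms of the last two are exactly (2). Thus $\vartheta_i$ is bad, a contradiction. ∎

## 4. Characteristic different from two

### A finite-dimensional commutative algebra

Take the lattice $\mathbb Z^7$ with basis $z,y_0,y_1,y_2,y_3,c,\nu$. Let $\deg$ be the linear form equal to $0$ on $\nu$ and $1$ on the other basis vectors. Put $y_4=y_0$, $z_\pm=z\pm\nu$, and
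$$\rho_i=y_{i-1}-y_i,\qquad s_i=z+\rho_i\qquad(1\le i\le4).$$
Define
$$\mathcal A=\{z,z_+,z_-,s_1,s_2,s_3,s_4,y_0,y_1,y_2,y_3,c\},$$
$$\mathcal B=\{2z,\ 2y_0\}\cup\{z+s_i,\ z+y_{i-1}:1\le i\le4\}\cup\{s_i+y_0:1\le i\le3\}.$$

**Lemma 4.1.**

(i) *$\mathcal A$ is the set of lattice points of its convex hull.*

(ii) *$\mathcal B=(\mathcal A+\mathcal A)\cap\operatorname{conv}\mathcal B$.*

(iii) *In the free algebra on odd generators $\mathcal A$, the sums $\sum_{a+a'=\mu}aa'$ for $\mu\in\mathcal B$ are*
$$z^2+[z_+,z_-],\quad y_0^2,\quad[z,s_i],\quad[s_i,y_i]+[z,y_{i-1}]\quad(1\le i\le4),\quad[s_i,y_0]\quad(1\le i\le3).\tag{4}$$

*Proof.* (i) A lattice point of the hull has $z$-coordinate $0$ or $1$. In the first case it is one of the $y_j$ or $c$. In the second it is $z+\sum t_i\rho_i+t\nu$, with $t_i\ge0$ and $\sum t_i+|t|\le1$. The numbers $t$ and $t_i-t_j$ are integers. So $t=\pm1$, or some $t_i=1$, or $t=0$ and all the $t_i$ are equal. These cases give $z_\pm$, $s_i$ and $z$.

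(ii) The $c$- and $\nu$-coordinates vanish on $\mathcal B$. The only point of its hull with $z$-coordinate $0$ is $2y_0$. As in (i), the lattice points with $z$-coordinate $2$ are $2z$ and the $z+s_i$.

It remains to consider $s_i+y_j$ with $j\not\equiv i\pmod4$. Its $y_i$-coordinate is $-1$. This is the minimum of that coordinate on $\mathcal B$, attained only at $z+s_i$ and, if $i\le3$, at $s_i+y_0$. Comparing $z$-coordinates, the point lies in the hull only if $i\le3$ and it equals $s_i+y_0$.

(iii) The homomorphism $y_j\mapsto-j\bmod4$ sends every $\rho_i$ to $1$, so $\rho_i+\rho_j$ is neither zero nor any $\rho_l$. For $j\not\equiv i$, the point $s_i+y_j$ has exactly one negative coordinate, which determines $i$ and hence $j$. The decompositions of the points of $\mathcal B$ are therefore those listed. ∎

We choose integral linear forms $\ell_1,\dots,\ell_n$ and integers $h_i\ge2$, invertible in $k$, with these properties:

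* $0\le\ell_i<h_i$ on $\mathcal A\cup\mathcal B$;
* every $\mu\in(\mathcal A+\mathcal A)\setminus\mathcal B$ has $\ell_i(\mu)\ge h_i$ for some $i$;
* the inequalities $\ell_i\ge0$ define the cone on $\mathcal A$;
* $\ell=(\ell_i):\mathbb Z^7\to\mathbb Z^n$ is split injective, and $\sum\ell_i$ is a positive multiple of $\deg$.

To do so, for each such $\mu$ use (ii) to choose an integral form $f$ with $f(\mu)>\max f(\mathcal B)$. Take the form $f+m\deg$ and the bound $h=f(\mu)+2m$, with $m$ large and $h$ invertible. Next add the facet forms of the cone, the form $\deg$, and each coordinate form plus a large multiple of $\deg$. Finally add a large multiple of $\deg$ minus the sum of all previous forms. For the added forms, take any large invertible bounds.

The group $\mathbb Z^n/\ell(\mathbb Z^7)$ is free. Choose $e$, invertible in $k$, such that the nonzero images in this group of the lattice points of $\prod[0,h_i)$ stay nonzero modulo $e$. Let $T_0$ be the character group of $\mathbb Z^n/(\ell(\mathbb Z^7)+e\mathbb Z^n)$, and put
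$$B=\big(k[v_1,\dots,v_n]/(v_i^{h_i})\big)^{T_0},\qquad|v_i|=4.$$

This algebra has basis $b_\lambda=v^{\ell(\lambda)}$, for those $\lambda\in\mathbb Z^7$ with $0\le\ell_i(\lambda)<h_i$ for all $i$. We have $|b_\lambda|=d\deg\lambda$ for a positive even integer $d$. The indices with $\deg\lambda=1$ are exactly $\mathcal A$. For $a,a'\in\mathcal A$, the product $b_ab_{a'}$ equals $b_{a+a'}$ if $a+a'\in\mathcal B$, and is zero otherwise.

In $E=\Omega(B^\vee)$, the $\xi_a$ for $a\in\mathcal A$ are therefore odd cycles, and $d\xi_\mu=-\sum_{a+a'=\mu}\xi_a\xi_{a'}$ for $\mu\in\mathcal B$. Writing $a$ for the class of $\xi_a$, we see that all the expressions (4) vanish in $H^*E$.

**Lemma 4.2.** *The classes $\tilde w_j=(\operatorname{ad}z^2)^jy_0\in H^*E$ anticommute and square to zero.*

*Proof.* Put $s=[s_1,[s_2,[s_3,s_4]]]$, which commutes with $z$. Write a dot for the adjoint action. Since $s_1,s_2,s_3$ kill $y_0$, the relations (4) give
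$$s\cdot y_0=s_1\cdot s_2\cdot s_3\cdot s_4\cdot y_0=(\operatorname{ad}z)^4y_0.$$
Hence $[s,\tilde w_j]=\tilde w_{j+2}$.

Consider the linear map $k[X,Y]\to H^*E$ with $X^iY^j\mapsto\tilde w_i\tilde w_j$. The derivations $\operatorname{ad}z^2$ and $\operatorname{ad}s$ show that its kernel is stable under multiplication by $X+Y$ and $X^2+Y^2$. The kernel contains $1$, since $y_0^2=0$. As $2$ is invertible, it contains every symmetric polynomial. ∎

### The test algebra

Let $\mathcal O$ be the graded tensor product of $k[z^{\pm1}]$ and the free graded-commutative algebra on $\sigma_1,\sigma_2,\sigma_3$. Here $z$ has weight $1$, $\sigma_i$ has weight $4-i$, and parity is weight modulo $2$. Put $\sigma_0=z^4$, $\partial_j=\partial/\partial\sigma_j$ for $1\le j\le3$, and $\partial_4=\mathrm{id}$.

The operators $z$, $z^2$ and $\sigma_i\partial_j$, for $0\le i<j\le4$, span a finite-dimensional Lie superalgebra $\mathfrak a$ with positive weights. Define
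$$s_i=\sigma_{i-1}\partial_i\in\mathfrak a,$$
and define elements of $\mathcal O$ by
$$y_0=y_4=1,\qquad y_3=-z^{-1}\sigma_3,\qquad y_2=-z^{-2}\sigma_2,\qquad y_1=z^{-3}\sigma_1.$$
The $s_i$ anticommute with $z$. Direct substitution gives $s_i(y_i)+zy_{i-1}=0$ for all $i$, and $s_i(y_0)=0$ for $i\le3$.

Let $\mathfrak w$ be the $\mathfrak a$-submodule generated by the $y_i$, with weights shifted so that the $y_i$ have weight one. Let $L$ be the free graded-commutative algebra on $\mathfrak w$. Let $U_0$ be the smash product of $L$ with the enveloping algebra of $\mathfrak a$, and place weight $j$ in cohomological degree $j(1-d)$.

The elements $w_j=z^{2j}(y_0)\in\mathfrak w$ are nonzero, of weights $2j+1$. Graded linear projections of $\mathfrak w$ give retractions $L\to\Lambda_n$. A basis of the enveloping algebra of $\mathfrak a$ is a right $L$-basis of $U_0$, and has polynomial growth. So $U_0$ is a test algebra. Form $U$ with $c$ of weight one.

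Define $\pi:\mathcal A\to U$ by sending $z,s_i,y_j,c$ to the elements of the same name, with $\pi(z_+)=z$ and $\pi(z_-)=-z/2$. All the expressions (4) vanish in $U$. Thus
$$\tau=\sum_{a\in\mathcal A}b_a\otimes\pi(a)$$
satisfies $d\tau=\tau^2=0$. The corresponding map $H^*E\to U$ sends $\tilde w_j$ to $w_j$ and $c$ to $c$. By Lemma 4.2 and Theorem 3.1, the identity map of $B$ is wild.

Put $T=T_0\times\prod\mu_{h_i}$. Let $\mathcal S$ be a polynomial ring on degree-two eigenvectors, in which every nontrivial character of $T$ occurs $2n$ times. Lemma 2.2, with $Q=k$, gives a wild map
$$\mathcal S^T\to B.\tag{5}$$
Let $\mathcal L$ be the sum of $2n$ copies of the augmentation ideal of $\mathbb ZT$.

### Proof of Theorem B

Make the choices above once, for $k=\mathbb Q$. They remain valid whenever $2|T|$ is invertible. Let $H=(\mathcal L\otimes\mathbb R/\mathbb Z)\rtimes T$, so that $H^*BH=\mathcal S^T$.

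By [BG2], the cochains on the classifying space of a compact Lie group are formal as a DG algebra when the order of its Weyl group is invertible. So (5) is a wild map $C^*BH\to B$. Lemma 2.1 applies to $K=H\times S^1$. ∎

### Proof of Theorem A for odd $p$

Make the choices above with $|T|$ prime to $p$. Let $q$ be a power of $p$ greater than the top degree of $B$, and put
$$H=(\mathcal L/q\mathcal L)\rtimes T.$$
By (1), a model for $C^*BH$ is
$$A=\Big(\bigotimes_jC^*\big(k[\gamma_j]/(\gamma_j^q)\big)\Big)^T,$$
which is multigraded by the exponents of the $\gamma_j$.

The cohomology of the $j$th factor is exterior on a class of degree $1$ and exponent $1$, tensored with a polynomial ring on a class of degree $2$ and exponent $q$. Since $q$ is prime to $|T|$, the polynomial generators together give a copy of $\mathcal S$. Choosing a representing cocycle of exponent $q$ in each factor gives a DG map $\mathcal S^T\to A$.

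Transfer the algebra structure to a minimal, strictly unital, multigraded $A_\infty$-structure on $\mathcal H=H^*A$. In $\mathcal H$, total exponent and cohomological degree agree modulo $q-2$. The operation $m_j$ has degree $2-j$, so it vanishes for $2<j<q$.

Also $\mathcal H^1=0$, because $\mathcal L\otimes k$ contains no trivial character. So for $j\ge q$, the operation $m_j$ takes values in degrees at least $j+2$, where $B$ vanishes. Therefore the algebra map $\mathcal H\to\mathcal S^T\to B$, which first kills the exterior classes, is a strict $A_\infty$-morphism.

The composite $A_\infty$-morphism $\mathcal S^T\to A\to\mathcal H$ is the strict inclusion. Indeed, in a multidegree $(qe_j)_j$ the cohomology lies in the single degree $2\sum e_j$, so all higher components vanish.

Thus (5) factors through $A\simeq C^*BH$ in the homotopy category of DG algebras, and $C^*BH\to B$ is wild. Lemma 2.1 applies to $G=H\times\mathbb Z/p$. ∎

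## 5. Characteristic two

In characteristic two, $X+Y$ and $X^2+Y^2$ do not generate the symmetric polynomials, so the proof of Lemma 4.2 fails. We obtain multiplication by $XY$ from a nonabelian $2$-group instead. Assume $k\supset\mathbb F_{16}$.

### The test algebra and the group

Let $L$ be the divided power algebra on $w_0,w_1,\dots$, with $w_j$ of weight $j+1$. As an algebra it is exterior on the divided powers $w_j^{(2^e)}$. So it contains $\Lambda$ and retracts onto each $\Lambda_n$.

The substitutions $w_j\mapsto w_j+bw_{j+1}$ induce commuting algebra endomorphisms $\phi_b=\sum_ib^i\partial_i$ of $L$. Consider the Hopf algebra $k[D_1,D_2,D_3,D_4]$, with $D_i$ of weight $i$, $D_0=1$, and coproduct $D_n\mapsto\sum D_i\otimes D_{n-i}$. It acts on $L$ by $D_i\mapsto\partial_i$. Let $U_0$ be the smash product, so that
$$D_nf=\sum_i\partial_i(f)D_{n-i}\qquad(f\in L).$$
With weight $j$ placed in degree $-2j$, this is a test algebra. Form $U$ with $c$ of weight one, and let $U'$ be its quotient by all weights greater than $4$.

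Put $T_0=\mathbb F_{16}^\times$, with $b\in T_0$ acting on weight $j$ by $b^j$. Write $\exp(x)=\sum_ix^{(i)}$. Let $P$ be the group of units of $U'$ generated by
$$g(b)=\sum_{i=0}^4b^iD_i,\qquad e(b)=\exp(bw_0),\qquad1+bc\qquad(b\in T_0).$$
These elements are defined over $\mathbb F_{16}$ and congruent to $1$ modulo the radical. So $P$ is a finite $2$-group with an action of $T_0$. Since $g(b)fg(b)^{-1}=\phi_b(f)$ in $U'$ for $f\in L$, we have
$$g(a)g(b)=g(b)g(a),\qquad e(a)^2=1,\qquad e(a)g(b)e(a)g(b)^{-1}=\exp(abw_1).\tag{6}$$

A generator $t$ of $T_0$ fixes only the identity of $P$. Hence $x\mapsto x^{-1}t(x)$ is injective on $P$, and so surjective. It follows that *every $T_0$-invariant homomorphism out of $P$ is trivial*.

### The Maurer–Cartan element

Let $J=\bigoplus_{j=0}^{14}J_j$ be the augmentation ideal of $kP$, where $b\in T_0$ acts on $J_j$ by $b^j$. Let $v$ have degree two, with $b$ acting on it by $b$. Put
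$$B_0=\big(C^*(kP)\otimes k[v]/(v^5)\big)^{T_0}=\bigoplus_{n\ge0}\ \bigoplus_{j=0}^4\big((J^{\otimes n})_j\big)^\vee v^j.$$
Let $B$ be its quotient by the terms with $n\ge3$.

The cobar construction $E$ of $B$ has two kinds of generators. There are cycles $\langle x\rangle$, linear in $x\in J_j$, for $0\le j\le4$. There are also generators $\langle x|y\rangle$ for $x\in J_i$ and $y\in J_j$ with $i+j\bmod15$ in $\{0,\dots,4\}$. Their differentials are
$$d\langle x|y\rangle=\begin{cases}\langle xy\rangle+\langle x\rangle\langle y\rangle,&i+j\le4,\\ \langle xy\rangle,&15\le i+j\le19.\end{cases}\tag{7}$$

The tautological equivariant map $\rho:kP\to U'$ kills $J_j$ unless $1\le j\le4$. Identify $U'$ linearly with the part of $U$ of weight at most $4$, and put
$$\tau=\sum_{j=1}^4\sum_xx^\vee v^j\otimes\rho(x)\in\bar B_0\otimes\bar U,$$
where $x$ runs through a basis of $J_j$.

The coefficients of $d\tau+\tau^2$ are obtained from (7) by replacing $\langle-\rangle$ with $\rho$. In the first case they vanish because $\rho$ is multiplicative. In the second they vanish because $i$ or $j$ is at least $8$. So $d\tau+\tau^2=0$, and the corresponding map $\pi:E\to U$ satisfies $\pi\langle x\rangle=\rho(x)$.

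### Lifting the exterior algebra

Let $\mathcal E$ be the algebra generated by the $\langle x\rangle$ modulo the right-hand sides of (7). Grade it by giving $\langle x\rangle$ weight $j$ for $x\in J_j$. It maps to $H^*E$.

By (7), sending $x\in J_j$ to $\langle x\rangle$ for $j\le4$, and to zero otherwise, defines an equivariant algebra map
$$\sigma:kP\to\mathcal E/\mathcal E_{>4}$$
that lifts $\rho$. Its weight-zero part is $T_0$-invariant, and so equals $1$ on $P$. We may therefore write
$$\sigma g(b)=1+b\tilde D_1+b^2\tilde D_2+\cdots,\qquad\sigma e(a)=1+a\tilde w_0+\cdots,\qquad\sigma(1+bc)=1+b\tilde c+\cdots.$$
The coefficients lift $D_1,D_2,w_0$ and $c$. Identities among them of weight at most $4$ hold in $\mathcal E$ itself. The first two relations in (6) give
$$[\tilde D_1,\tilde D_2]=0,\qquad\tilde w_0^2=0.$$

Now let $\Theta(a,b)=\sigma\big(e(a)g(b)e(a)g(b)^{-1}\big)$, a polynomial of degree at most $4$ in each variable. By (6), $\Theta(a,b)=\Theta(ab,1)$ on $T_0\times T_0$. Since $|T_0|>4$, this is a polynomial identity. Its coefficient of $a$ gives
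$$\sigma g(b)\,\tilde w_0=(\tilde w_0+b\tilde w_1)\,\sigma g(b)$$
for some element $\tilde w_1$. Comparing coefficients of $b$ and $b^2$ yields
$$[\tilde D_1,\tilde w_0]=\tilde w_1,\qquad[\tilde D_2,\tilde w_0]=\tilde w_1\tilde D_1.$$

Put $\tilde w_j=(\operatorname{ad}\tilde D_1)^j\tilde w_0\in\mathcal E$. Then $\tilde w_j$ lifts $w_j$, and $[\tilde D_2,\tilde w_j]=\tilde w_{j+1}\tilde D_1$. Consequently
$$[\tilde D_2,\tilde w_i\tilde w_j]+[\tilde D_1,\tilde w_i\tilde w_j]\tilde D_1=\tilde w_{i+1}\tilde w_{j+1}.$$
So the kernel of the linear map $X^iY^j\mapsto\tilde w_i\tilde w_j$ contains $1$ and is stable under multiplication by $X+Y$ and by $XY$. It therefore contains all symmetric polynomials. Thus the $\tilde w_j$ commute and square to zero. By Theorem 3.1, $B_0\to B$ is wild.

### Proof of Theorem A for $p=2$

Put $T=T_0\times\mu_5$. Let $T$ act diagonally on $V=\mathbb F_{16}^2$, in such a way that the two coordinate functions in $H^1(V;k)$ have the characters required of $X_1,Y_1$ in Lemma 2.2.

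The algebra $C^*(k[\gamma]/(\gamma^2))$ is polynomial on a generator of degree one, with zero differential. So by (1), for $H=(P\times V)\rtimes T$ we have
$$C^*BH\simeq\big(C^*(kP)\otimes\mathcal S\big)^T,\qquad\mathcal S=H^*(V;k).$$
Lemma 2.2 gives a wild map $C^*BH\to B$. Lemma 2.1 applies to $G=H\times\mathbb Z/2$. ∎

## References

[A] D. J. Anick, *A counterexample to a conjecture of Serre*, Ann. of Math. 115 (1982).

[B] G. Baumslag, *A finitely presented metabelian group with a free abelian derived group of infinite rank*, Proc. Amer. Math. Soc. 35 (1972).

[BC] D. J. Benson and J. F. Carlson, *Modules with finitely generated cohomology*, arXiv:2308.09579.

[BG1] D. J. Benson and J. P. C. Greenlees, *Modules with finitely generated cohomology, and singularities of $C^*BG$*, J. Pure Appl. Algebra 228 (2024), 107667; arXiv:2305.08580.

[BG2] D. J. Benson and J. P. C. Greenlees, *Formality of cochains on $BG$*, Bull. London Math. Soc. 55 (2023), 1120–1128.

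[G] J. P. C. Greenlees, *Borel cohomology and the relative Gorenstein condition for classifying spaces of compact Lie groups*, arXiv preprint (2018).

[GS] J. P. C. Greenlees and G. Stevenson, *Morita theory and singularity categories*, Adv. Math. 365 (2020); arXiv:1702.07957.

[LR] C. Löfwall and J.-E. Roos, *Cohomologie des algèbres de Lie graduées et séries de Poincaré–Betti non rationnelles*, C. R. Acad. Sci. Paris 290 (1980).

[LV] J.-L. Loday and B. Vallette, *Algebraic Operads*, Springer, 2012.

[P] T. Peirce, *The nucleus of a compact Lie group, and support of singularity categories*, arXiv:2405.00457.
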